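\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[square,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\header}[1]{\medskip\noindent{\bfseries\boldmath #1:}\quad}

\title{Shorter Connected Joins by Contracting Rings:\\[2mm]
\Large 81/55-approximation for the connected-$T$-join problem in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that finds a connected-$T$-join (a $T$-tour) with at most $81/55<1.473$ times the minimum number of edges, in every connected unweighted graph and for every even vertex set $T$. This improves on the ratio $3/2$ of Seb\H{o} and Vygen, which equals the integrality ratio of the natural relaxation.

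The main tool is a decomposition that contracts circuits of length at least four while following a matching. It marks a set of vertices and yields solutions that improve on the $3/2$ bound by a constant per marked vertex. One more matching computation solves the problem up to an additive error of $2/3$ per marked vertex.

\medskip\noindent
{\bf keywords:} traveling salesman problem, $T$-join, $T$-tour, matching, cactus, ear-decomposition.
\end{abstract}

\section{Introduction}

A traveling salesman tour in a graph is a connected spanning multigraph with even degrees. Prescribing the parities of the degrees arbitrarily leads to connected-$T$-joins. \citet{SV} proved approximation ratios of $\frac75$ for graphic TSP, $\frac43$ for smallest 2-edge-connected spanning subgraphs, and $\frac32$ for connected-$T$-joins. The first two have since been improved, and so has the third when $|T|$ is bounded. This paper improves the third with no restriction on $T$.

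\header{Notation and Terminology}
Graphs are undirected, and $n:=|V(G)|$. Let $T\subseteq V(G)$ have even cardinality. A multiset of edges is a {\em $T$-join} if $T$ is its set of odd degree vertices. It is a {\em connected-$T$-join} if it also connects all of $V(G)$. We write $\opt$ for the minimum cardinality of a connected-$T$-join, and call
$$\eta\ :=\ \opt-(n-1)\ \ge\ 0$$
the {\em excess} of the instance. For $J\subseteq E(G)$, let $\kappa(J)$ be the number of components of $(V(G),J)$, and let $\nu(J):=|J|-n+\kappa(J)$ be its cyclomatic number. A {\em block} is a bridge or a maximal 2-vertex-connected subgraph.

\header{Problem}
An instance of the {\em connected-$T$-join problem} consists of a connected graph $G$ and an even set $T$. The task is to find a connected-$T$-join with $\opt$ edges. For $T=\emptyset$ this is graphic TSP, and for $|T|=2$ it is the path version.

\header{Previous Results}
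The $\frac32$-approximation algorithm of \citet{SV} takes the better of two solutions. One comes from induction over an ear-decomposition. The other comes from a spanning tree that contains many short ears, followed by parity correction. They also showed that the integrality ratio of their relaxation is exactly $\frac32$.

\citet{TV} obtained $1.497$ for $|T|=2$. Their proof uses dynamic programming, and they note that it does not seem to extend beyond constant $|T|$. The reduction of \citet{TVZ} transfers any ratio for graphic TSP to the path version, up to an arbitrarily small loss. The ratio for graphic TSP was recently lowered to $\frac{89}{64}$ by \citet{GST}. For 2-edge-connected subgraphs, see \citet{BGGHJL}.

For unrestricted $T$ and arbitrary nonnegative weights, the ratios $\frac{13}{8}$, $\frac85$ and $\frac{11}{7}$ were proved by \citet{CFG}, \citet{Seb} and \citet{Tra}. For unrestricted $T$ and unit weights, we know of no published ratio below $\frac32$.

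\header{Our results and methods}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a connected graph $G$ and an even set $T\subseteq V(G)$, finds a connected-$T$-join with at most $\frac{81}{55}\opt$ edges.
\end{theorem}

We compute a set $Z$ that contains all vertices of degree at least three, and three connected-$T$-joins $F_0,F_1,F_2$ with
\begin{align}
|F_0| &\ \le\ \opt+\tfrac23|Z|, \label{eq:A}\\
23|F_1|+3|F_2| &\ \le\ 39(n-1)+34\eta-|Z|. \label{eq:B}
\end{align}
The first bound is good if $Z$ is small. The second beats $\frac32$ if $Z$ is large.

The closest model for this trade-off is the $\frac{17}{13}$-approximation algorithm of \citet{WY} for $T=\emptyset$ in subcubic graphs. It balances a matching-based tour, whose additive error is proportional to the number of vertices of degree three, against the bound of \citet{WYY}. We need bounds of both kinds for arbitrary degrees and arbitrary $T$.

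The solutions $F_1$ and $F_2$ are built like the two solutions of \citet{SV}, and $F_2$ uses their earmuff theorem. What is new is the decomposition to which we apply these constructions (Section~\ref{sec:rings}). Contracting a circuit of length at least four saves $\frac12$ against a budget of $\frac32$ per vertex. However, it may strand vertices that later cost $2$ each, and such losses can cancel all savings. We prevent this by placing vertices in matched pairs, much as one does for odd ear-decompositions. Priority rules ensure that few vertices are stranded, and that each contraction accounts for few elements of $Z$.

Section~\ref{sec:additive} proves \eqref{eq:A}. Section~\ref{sec:lower} collects lower bounds on the excess, and Section~\ref{sec:alg} proves \eqref{eq:B} and Theorem~\ref{thm:main}.

\header{Preliminaries}
The edges of odd multiplicity determine the cost of a solution. For $T=\emptyset$, the following reformulation is used, for example, by \citet{DKM}.

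\begin{proposition}\label{prop:cost}
For a $T$-join $J\subseteq E(G)$ let $\cost(J):=|J|+2\kappa(J)-2$. From $J$ one obtains a connected-$T$-join with $\cost(J)$ edges, and $\opt=\min_J\cost(J)$. If $J^*$ attains the minimum, then $\eta=\kappa(J^*)-1+\nu(J^*)$.
\end{proposition}

\begin{proof}
Connect the components of $J$ by $\kappa(J)-1$ doubled edges. Conversely, if $J$ is the set of edges of odd multiplicity in a connected-$T$-join, then at least $\kappa(J)-1$ other edges are used at least twice. The last formula follows from the definition of $\nu$.
\end{proof}

The problem splits into independent instances, one for each block of $G$ \citep[Proposition~4]{SV}. Parallel edges can be discarded, and blocks with at most three vertices can be solved directly. So from now on $G$ is {\em simple and 2-vertex-connected, and $n\ge4$.}

\section{Ring-Decompositions}\label{sec:rings}

\subsection{Rings and cacti}

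\begin{definition}
A {\em ring} of length $\ell\ge4$ with $j$ triangles, where $\ell\ge 2j+2$, is a circuit of length $\ell$ together with $j$ chords. Each chord forms a triangle with two consecutive edges of the circuit, and these triangles are edge-disjoint. A ring with $\ell=4$ and $j=1$ is a {\em diamond}. The {\em gain} $g$ of a ring is $\frac12$ for a diamond, and $\frac12+\frac j4$ otherwise.
\end{definition}

For $j=0$, the next lemma is the ear induction step of \citet{SV}.

\begin{lemma}\label{lem:ring}
Let $T'$ be an even set of vertices of a ring. In polynomial time we can find a $T'$-join of the ring with at most $\frac\ell2$ edges, and a connected-$T'$-join with at most $\frac32(\ell-1)-g$ edges.
\end{lemma}

\begin{proof}
The circuit is the disjoint union of two $T'$-joins $J_1$ and $J_2$. This proves the first assertion.

The ring is a cyclic sequence of $\ell-j$ {\em links}: the $j$ triangles and the $\ell-2j$ other edges. Call a link {\em heavy for $i$} if it contains no edge of $J_i$. Let $h_i$ be the number of such links, so $h_1+h_2\le\ell-j$.

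Construct $Q_i$ link by link. Take an edge link twice if it is heavy for $i$, and once otherwise. From a heavy triangle take all three edges. From any other triangle take the two edges that produce the same odd vertices as $J_i$ does in this triangle. Then $Q_i$ is a connected-$T'$-join with $\ell+h_i$ edges, and it connects every link by itself. Hence we may do one of the following: delete one doubled edge, saving $2$; or replace one heavy triangle by two copies of one of its circuit edges, saving $1$.

If both $Q_1$ and $Q_2$ have a doubled edge, the improved solutions have at most $3\ell-j-4$ edges together. So one of them has at most $\frac32(\ell-1)-\frac{j+1}2$.

Otherwise we may assume that $Q_1$ has no doubled edge, and then $Q_2$ has one. If $h_1\le1$, we get a solution with $\ell=\frac32(\ell-1)-\frac{\ell-3}2$ edges. Here $\frac{\ell-3}2\ge g$: this is clear for $\ell=4$ and for $j\le2$, and for $j\ge3$ it follows from $\ell\ge2j+2$. If $h_1\ge2$, then $j\ge2$, and the improved solutions have at most $3\ell-j-3$ edges together. One of them has at most $\frac32(\ell-1)-\frac j2$, and $\frac j2\ge g$.
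\end{proof}

By a {\em cactus} we mean a connected simple graph whose blocks are bridges and triangles. The {\em route} between distinct vertices $p$ and $q$ of a cactus is the union of the blocks that contain an edge of a $p$-$q$-path. Every other block has at most one vertex on the route. The route has a spanning $p$-$q$-path, which uses two edges of each triangle. So adding a path from $q$ to $p$ with one or two new inner vertices turns the route into a ring, provided that the result has at least four vertices. With two new vertices this ring is not a diamond.

\subsection{Growing a cactus}

Fix a nonempty matching $M$ in $G$. A {\em unit} is either the set of the two ends of an edge of $M$ (a {\em pair}) or a vertex not covered by $M$ (a {\em single}). Our procedure {\em places} one unit in each step.

The placed vertices are partitioned into {\em nodes}. Let $\Gamma$ be the simple graph on the nodes in which two nodes are adjacent if an edge of $G$ joins them. It will always be a cactus. We identify a one-element node with its vertex, and use the following terms.
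\begin{itemize}
\item An unplaced vertex is {\em touched} if it has a placed neighbor. An unplaced unit is touched if one of its vertices is. For a unit that has been placed, the word refers to the moment just before.
\item A placed vertex is {\em live} if it has an unplaced neighbor.
\item A {\em tip} is a live vertex that is a node of degree one in $\Gamma$.
\item An unplaced unit is {\em active} if adding its vertices to $\Gamma$, as one-element nodes, would create a circuit of length at least four.
\end{itemize}

\begin{lemma}\label{lem:inactive}
A touched unit is inactive if and only if it is adjacent to only one node, or it has only one touched vertex and the nodes adjacent to this vertex are the two ends of a bridge of $\Gamma$.
\end{lemma}

\begin{proof}
In both listed cases we would create at most a triangle. Otherwise, either one vertex of the unit is adjacent to two nodes whose route has at least three nodes, or the two vertices of the unit can be joined to two different nodes. Either gives a circuit of length at least four.
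\end{proof}

In the {\em initial step} we place any pair as two nodes. By convention, one of its vertices counts as touched and the other as untouched. Each later step selects an unplaced unit by the first applicable rule. (The fresh tip is defined below.)
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(R1)] An active unit with two touched vertices.
\item[(R2)] An active unit adjacent to the fresh tip.
\item[(R3)] Any active unit.
\item[(R4)] A unit adjacent to two nodes.
\item[(R5)] A unit adjacent to a tip.
\item[(R6)] A touched unit adjacent to another unplaced unit.
\item[(R7)] Any unit.
\end{enumerate}
Under (R4)--(R7), the vertices of the unit simply become one-element nodes. By Lemma~\ref{lem:inactive}, $\Gamma$ remains a cactus. Since $G$ is connected, (R7) is reached only when all unplaced units are touched and pairwise non-adjacent. All remaining steps then follow (R7).

Steps under (R1)--(R3) are {\em contractions}. A contraction forms a ring, merges it into one node, and designates at most one vertex outside the ring as its {\em leftover}.

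To describe contractions, let $X_0$ be the latest unit placed without a contraction. Vertices placed before $X_0$ are {\em old}. If $X_0$ is the latest unit of all, the {\em center} consists of the one or two nodes formed by its touched vertices. Otherwise the center is the node produced by the latest contraction.

List the untouched vertex of $X_0$, if any, followed by the leftovers of the contractions after $X_0$. Those listed vertices that are currently tips are the {\em young tips}. If the last vertex of the list is a tip, it is the {\em fresh tip}. Otherwise there is no fresh tip.

For an unplaced unit $X$, let $O(X)$ be the set of nodes that contain an old neighbor of $X$. If $O(X)$ has a node outside the center, choose one farthest from the center and call it the {\em anchor} of $X$. The {\em terminals} of $X$ are its anchor, if it exists, and the young tips adjacent to $X$. We maintain two invariants.
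\begin{enumerate}
\item[(I1)] $\Gamma$ is a cactus. Every placed vertex that is not old lies in the center, or is a node whose only neighbor in $\Gamma$ is the center. If the center has two nodes, then the latter case does not occur, and the two nodes lie on a triangle.
\item[(I2)] Every unplaced unit has at most one terminal other than the fresh tip.
\end{enumerate}
Both hold after any step that is not a contraction. By (I1), a unit with two terminals is active.

\begin{lemma}\label{lem:route}
Let $X$ be active. There are distinct nodes $p,q$ adjacent to $X$ whose route contains the center and all nodes adjacent to $X$. If $X$ has two touched vertices, we can moreover write $X=\{x,y\}$ so that one of the following holds.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(a)] $x$ is adjacent to $p$, and $y$ is adjacent to $q$.
\item[\rm(b)] $q$ is the fresh tip, $p$ is another terminal of $X$, the vertex $x$ is adjacent to both, and all placed neighbors of $y$ lie in the center.
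\end{enumerate}
\end{lemma}

\begin{proof}
The unit $X$ was inactive just before $X_0$ was placed. So $|O(X)|\le2$ by Lemma~\ref{lem:inactive}, and $|O(X)|=1$ if two vertices of $X$ have old neighbors. If $|O(X)|=2$, its nodes were the ends of a bridge at that time. They still are, unless $X_0$ closed a triangle on this bridge, in which case the third node of the triangle is the center. In all cases, the route from the anchor to any node of the center contains $O(X)$ and the whole center.

Let $A$ be the set of nodes adjacent to $X$. Then $|A|\ge2$. By (I1), each node of $A$ belongs to $O(X)$ or to the center, or is a young tip. By (I2) there are three cases.

{\em Case 1: $X$ has two terminals.} Let $q$ be the fresh tip and $p$ the other terminal. Their route contains the center and $A$. Suppose that $X$ has two touched vertices and (a) cannot be achieved. Then one vertex $x$ is adjacent to both $p$ and $q$, and the other vertex $y$ to neither. If $y$ had a placed neighbor outside the center, this neighbor would be old and $p$ would be the anchor. Then $O(X)=\{p\}$, and $y$ would be adjacent to $p$. So (b) holds.

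{\em Case 2: the only terminal is the anchor $p$.} If $A$ does not meet the center, then $A=O(X)$ has two nodes and $X$ has only one touched vertex. As $X$ is active, these nodes form a triangle with the center, and we let $q$ be the second one. Otherwise any node $q\in A$ of the center has the required route. Suppose that $X=\{x,y\}$ has two touched vertices, with $x$ adjacent to $p$. If $y$ is adjacent to the center, choose $q$ adjacent to $y$. If not, $y$ has an old neighbor, so $O(X)=\{p\}$. Then $y$ is adjacent to $p$ and $x$ to $q$, and (a) holds after renaming.

{\em Case 3: $X$ has no anchor and at most one terminal.} Then $A$ consists of the center and a young tip, or of the two nodes of the center. Let $A=\{p,q\}$. If $X$ has two touched vertices, each of them has a neighbor in $A$ and each node of $A$ has a neighbor in $X$. This gives (a).
\end{proof}

We can now define the contraction for a selected active unit $X$.
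\begin{itemize}
\item If $X$ has only one touched vertex $x$, the ring consists of the route and the path $q,x,p$. If $X$ is a pair, its other vertex is the leftover.
\item In case (a), the ring consists of the route and the path $q,y,x,p$. There is no leftover.
\item In case (b), the step is called a {\em fork}. Let $d$ be the fresh tip. Both $d$ and $y$ are adjacent to $x$ and to the center, and to no other placed vertex. Choose one of them as the leftover. Prefer one that is live after $X$ is placed; failing that, prefer one in $T$. The ring consists of the route from $p$ to the center, and the path from the center through the other of these two vertices and $x$ to $p$. The fork is {\em fatal} if the leftover is not live.
\end{itemize}
Since $X$ is active, the ring has at least four nodes. It always contains the center. A ring formed under (R1) is not a diamond.

\begin{lemma}\label{lem:inv}
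Contractions preserve {\rm(I1)} and {\rm(I2)}. Every block of $\Gamma$ outside the ring keeps exactly the same edges of $G$, except for the bridge at the fresh tip in a fork.
\end{lemma}

\begin{proof}
A route consists of whole blocks. Apart from the leftover, the ring contains $X$ and all nodes adjacent to $X$. The leftover is adjacent only to the new node. This gives (I1) and the statement on blocks.

A contraction gives no unit a new terminal other than the new fresh tip. So (I2) could fail only if the fresh tip is superseded but remains a tip. Under (R2), and in a fork, it is contracted or stays fresh. Other steps under (R1) have no leftover. Rule (R3) is used only if no active unit is adjacent to the fresh tip, and then no unit has two terminals.
\end{proof}

A fork needs a fresh tip, so it never directly follows a fatal fork. Call two vertices {\em twins} if they have degree two and the same neighbors, and these neighbors have degree at least three.

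\begin{lemma}\label{lem:fatal}
If a fatal fork does not directly follow a step under {\rm(R1)}, then its vertices $d$ and $y$ are twins, and $d$ was placed in the preceding step.
\end{lemma}

\begin{proof}
After placing a single under (R2) there is no fresh tip. After placing a single under (R3) no unit has two terminals. A step without a contraction leaves a fresh tip only if its unit has an untouched vertex. So the preceding step placed a pair $\{u,d\}$ in which $d$ was untouched.

Just before that step, $x$ already had a neighbor in $p$, and (R1) was not applicable. If $y$ had been touched then, $\{x,y\}$ would have been adjacent to only one node, by Lemma~\ref{lem:inactive}. Thus $y$ would have a neighbor in $p$, contrary to (b). So $u$ is the only neighbor of $y$ placed before the fork. As the fork is fatal, neither $d$ nor $y$ is live afterwards. Hence both have exactly the neighbors $u$ and $x$. Each of $u$ and $x$ has a third neighbor, placed before $u$.
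\end{proof}

\subsection{The final cactus}

Triangles of $\Gamma$ are created by (R4), and by placing a pair with two touched vertices under (R5)--(R7). Each of them later becomes a triangle of exactly one ring, or remains until the end.

\begin{lemma}\label{lem:final}
When all vertices have been placed, every block of $\Gamma$ is one of the following:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(i)] a bridge, one end of which is the leftover of a fatal fork or a single placed by {\rm(R7)};
\item[\rm(ii)] a triangle, two nodes of which are the vertices of a pair placed by {\rm(R7)};
\item[\rm(iii)] a triangle, one node of which is a single placed by {\rm(R4)}.
\end{enumerate}
The vertices named here, called the {\em heads} of the block, lie in no other block.
\end{lemma}

\begin{proof}
We give each block heads when it is created. The head of a new bridge is the vertex that it attaches to the cactus; for a leftover we regard the bridge as new. The heads of a new triangle are the touched vertices of the unit that creates it.

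A block keeps its edges of $G$ until it is contracted or replaced by a new block. So a head $v$ remains the only vertex of its node incident with these edges. Suppose the block is present at the end. Then the node of $v$ is $\{v\}$ and lies in no other block, since otherwise $v$ would be a cut vertex of $G$. Thus the block already contained all edges at $v$ when it was created. In particular, $v$ was not live and had no untouched partner in $M$.

An untouched vertex is live when placed, because its degree is at least two. So is a single placed by (R5) or (R6). A pair with two touched vertices placed by (R5) or (R6) contains a live vertex; under (R5), the tip would otherwise be a cut vertex. This leaves only (i)--(iii).
\end{proof}

\subsection{Marked vertices}

\begin{definition}\label{def:frame}
A set $Z\subseteq V(G)$ is a {\em frame} if $V(G)$ has an ordering such that
\begin{enumerate}\setlength{\itemsep}{0pt}
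\item[\rm(i)] the first vertex is in $Z$, and every other vertex has an earlier neighbor;
\item[\rm(ii)] if a vertex has at least two earlier neighbors, then it and all these neighbors are in $Z$;
\item[\rm(iii)] every vertex outside $Z$ has degree two.
\end{enumerate}
\end{definition}

Order the vertices by the time of placement, with a touched vertex first in each pair. Call a step {\em regular} if it follows (R5) and its unit has only one touched vertex. Such a unit is joined to the placed vertices by exactly one edge, which ends in a tip.

Mark the first vertex. In every step that is not regular, mark both ends of every edge between its unit and a previously placed vertex. Let $Z$ be the set of marked vertices.

\begin{lemma}\label{lem:frame}
$Z$ is a frame.
\end{lemma}

\begin{proof}
Property (i) is clear. A vertex with two earlier neighbors is a touched vertex of a step that is not regular. If its partner in $M$ is earlier, the partner is touched as well. This gives (ii).

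An unmarked vertex is incident only with edges of $M$ and edges of regular steps. It is the tip of at most one regular step, because afterwards its degree in $\Gamma$ is at least two for as long as it is a node. For the same reason, the touched vertex of a regularly placed pair is never a tip. So an unmarked vertex has at most two edges.
\end{proof}

\begin{lemma}\label{lem:charge}
The elements of $Z$ can be charged to the steps so that:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(a)] a contraction receives at most $7$, and at most $5$ if its ring is a diamond;
\item[\rm(b)] a step under {\rm(R1)} and a fork directly after it receive at most $10$ together;
\item[\rm(c)] a step under {\rm(R4)--(R6)} that creates a triangle receives at most $5$;
\item[\rm(d)] a step under {\rm(R7)} receives at most $2$ for a single, and at most $3$ for a pair;
\item[\rm(e)] all other steps receive nothing.
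\end{enumerate}
\end{lemma}

\begin{proof}
Set the first vertex aside. Charge every other $v\in Z$ by the first applicable rule:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $v$ is a touched vertex of a step that is not regular, charge it to this step.
\item If $v$ is the earliest neighbor of the unit of a later step that is not regular, charge it to one such step.
\item Otherwise charge $v$ to the step directly after the one that placed $v$.
\end{enumerate}
A step receives at most one vertex of the second kind.

Let $v$ be of the third kind. Directly after its placement, $v$ is a node by itself, and some unplaced unit is adjacent both to $v$ and to an earlier vertex. So the step charged with $v$ follows one of (R1)--(R4). It receives at most two vertices of the third kind. It receives at most one if the preceding step is not regular, and none if the preceding step follows (R1).

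A step under (R6) with one touched vertex has now received at most $2$. Transfer this charge to the preceding step. Transfer the first vertex to the last step that does not follow (R7). Each step receives at most one transfer, and only if there is no tip after it. The initial step, the regular steps, and the steps under (R6) with one touched vertex all leave a tip. This proves (d) and (e).

Listing the three kinds and then the transfer, a contraction receives at most $2+1+2+2=7$. If its ring is a diamond, then it has one touched vertex, and its route is a triangle containing the center. The center after a regular step lies on no triangle. So in this case the charge is at most $1+1+1+2=5$, proving (a).

In (b), the first step leaves a tip and receives at most $2+1+2+0=5$. The fork receives at most $2+1+0+2=5$.

A step under (R5) or (R6) that creates a triangle receives at most $2+1+0+2=5$. A step under (R4) can receive more than $5$ only if it follows the regular placement of a pair $\{u,d\}$, both $u$ and $d$ are of the third kind, and the tip $d$ is no longer a tip afterwards. But then the new unit is adjacent to exactly the nodes $u$ and $d$. So $u$ is its earliest neighbor and is of the second kind, a contradiction. This proves (c).
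\end{proof}

\section{Joins with Small Additive Error}\label{sec:additive}

We minimize a weighted sum of the number of edges and the number of those components that can be recognized locally. The reduction to matching uses split vertices with loops; \citet{GST} use a similar device.

\begin{theorem}\label{thm:additive}
Given a frame $Z$, one can find a connected-$T$-join with at most $\opt+\frac23|Z|$ edges in polynomial time.
\end{theorem}

\begin{proof}
Every vertex outside $Z$ has exactly one earlier and one later neighbor. So $E(G)$ splits into {\em direct edges}, with both ends in $Z$, and {\em threads}. A thread is a path of length at least two whose ends are in $Z$ and whose inner vertices are not. The ordering is monotone along a thread.

Let $H$ be the graph on $Z$ whose edges are the direct edges and the threads. By Definition~\ref{def:frame}(ii), the later end of a thread has no other edge of $H$ to an earlier vertex. Hence $H$ is simple, and the threads form a forest in $H$.

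Let $J\subseteq E(G)$ be a $T$-join. Let $H_J$ be the spanning subgraph of $H$ whose edges are those contained entirely in $J$. Let $s(J)$ be the number of components of $(V(G),J)$ with at most one vertex of $Z$, and let $L(J):=\kappa(J)-s(J)$. Then $L(J)$ counts the components of $H_J$ with at least two vertices, and $H_J$ has cyclomatic number $\nu(J)$. Define
$$f(J)\ :=\ |J|+4s(J).$$
Substituting $|J|=n-\kappa(J)+\nu(J)$ in two thirds of the term $|J|$ of $\cost(J)$ gives
\begin{equation}\label{eq:split}
\cost(J)+2\ =\ \tfrac13 f(J)+\tfrac23 n+\tfrac23\bigl(2L(J)+\nu(J)\bigr).
\end{equation}

\header{Claim 1} A $T$-join minimizing $f$ can be found in polynomial time.

\smallskip
The parities at the inner vertices allow exactly two complementary intersections of $J$ with each edge of $H$. Call an edge of $H$ {\em plain} if it has no inner vertex in $T$. For a plain edge, the two intersections are empty and full. For any other edge, neither is full.

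Choose a default intersection for each edge of $H$, the empty one for plain edges. The $T$-joins of $G$ then correspond to the $T'$-joins $Y$ of $H$, for a fixed $T'\subseteq Z$, where $Y$ is the set of edges that deviate from the default. Components without a vertex of $Z$ lie inside threads. Hence, up to a constant, $f$ is a linear function of $Y$ plus $4$ for each $v\in Z$ that meets no plain edge of $Y$.

Replace each $v\in Z$ by two vertices $v'$ and $v''$, joined by an edge of weight $0$. Attach the plain edges to $v'$ and the others to $v''$, with the weights given by the linear function. At $v'$ add $n-1$ loops of weight $0$ and one loop of weight $4$, and prescribe degree $2n$. At $v''$ add $n$ loops of weight $0$, and prescribe degree $2n+1$ if $v\in T'$ and $2n$ otherwise.

An edge set $Y$ extends to a subgraph with these degrees if and only if it is a $T'$-join. The loop of weight $4$ at $v'$ is needed exactly when $v$ meets no plain edge of $Y$. A minimum weight subgraph with prescribed degrees can be found by weighted matching \citep{Sch}. This proves Claim~1.

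\header{Claim 2} If $J$ minimizes $f$, then every subgraph of $H_J$ with $k\ge2$ vertices has at most $2k-3$ edges.

\smallskip
Let $K$ be a counterexample with $k$ minimum. As $H$ is simple, $k\ge3$. Every vertex has degree at least three in $K$, since otherwise we could delete it.

Suppose that $K$ contains a circuit of direct edges. Deleting this circuit from $J$ gives a smaller $T$-join. It isolates no vertex of $H_J$ and changes no thread, so $s(J)$ is unchanged. This contradicts the choice of $J$. Hence $K$ has at most $k-1$ direct edges.

The last vertex of $K$ has at least three earlier neighbors in $K$, so it meets no thread of $K$. Thus $K$ has at most $k-2$ threads, and at most $2k-3$ edges in total. This proves Claim~2.

\medskip
Let $J$ minimize $f$. By Claim~2, a component of $H_J$ with $k\ge2$ vertices has cyclomatic number at most $k-2$. Summing gives $2L(J)+\nu(J)\le|Z|$. Compare \eqref{eq:split} for $J$ and for an optimum $J^*$, where the last term is nonnegative. We obtain $\cost(J)\le\opt+\frac23|Z|$, and Proposition~\ref{prop:cost} completes the proof.
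\end{proof}

\section{Lower Bounds}\label{sec:lower}

Three kinds of losses will be paid for by the excess.

\begin{lemma}\label{lem:matching}
In polynomial time one can find a nonempty matching that leaves at most $2\eta$ vertices of $V(G)\setminus T$ uncovered.
\end{lemma}

\begin{proof}
Take a spanning tree inside an optimum connected-$T$-join, and root it. Going down from the root, match each unmatched vertex that has a child to one of its children. Only leaves stay uncovered. A leaf outside $T$ has even degree in the solution, so it meets one of the $\eta$ edges of the solution outside the tree. Hence a matching as claimed exists. To find one, compute a maximum weight matching, where the weight of an edge is the number of its ends outside $T$. If the result is empty, take any edge.
\end{proof}

\begin{lemma}\label{lem:twins}
There are at most $\eta$ pairwise disjoint pairs of twins in $V(G)\setminus T$.
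\end{lemma}

\begin{proof}
Let $J^*$ be as in Proposition~\ref{prop:cost}. A twin outside $T$ has degree $0$ or $2$ in $J^*$. So for each pair, either one twin is isolated, or $J^*$ contains the circuit of length four through both. There are at most $\kappa(J^*)-1$ isolated twins. The circuits are edge-disjoint, so there are at most $\nu(J^*)$ of them.
\end{proof}

The third bound is the earmuff theorem, together with the lower bound derived from it.

\begin{theorem}[{\citealp[Theorems~18 and~20]{SV}}]\label{thm:earmuff}
Let $\Mscr$ be a family of pairwise disjoint and pairwise non-adjacent subsets of $V(G)\setminus T$, each consisting of one vertex or of two adjacent vertices. Suppose that each $X\in\Mscr$ is the set of inner vertices of some path. Then one can compute in polynomial time a subfamily $\Mscr'\subseteq\Mscr$ with $|\Mscr|-|\Mscr'|\le\eta$, and for each $X\in\Mscr'$ a path with inner vertex set $X$, such that the union of these paths is a forest.
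\end{theorem}

\section{The Approximation Algorithm}\label{sec:alg}

Run the procedure of Section~\ref{sec:rings} with the matching of Lemma~\ref{lem:matching}. From now on, $\Gamma$ is the final cactus and $Z$ is the set of marked vertices.

\subsection{Two constructions}

Call a block of type (i) or (ii) in Lemma~\ref{lem:final} {\em clean} if none of its heads is in $T$. Let $\Mscr$ be the family of head sets of the clean blocks.

All neighbors of a set $X\in\Mscr$ lie in the remaining node of its block. By 2-vertex-connectivity, this node has at least two vertices, and $X$ is the set of inner vertices of a path whose ends lie in it. In particular, the members of $\Mscr$ are pairwise non-adjacent, and Theorem~\ref{thm:earmuff} applies. For $X\in\Mscr'$ let $P_X$ be the path that it provides. For $X\in\Mscr\setminus\Mscr'$ let $P_X$ be any path with inner vertex set $X$.

Assign two numbers $a_1,a_2$ and a {\em value} $23a_1+3a_2$ to every contracted ring and to every block of $\Gamma$:
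$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
 & a_1 & a_2 & \text{value}\\ \hline
\text{ring with gain } g & g & -\frac12 & 23g-\frac32\\
\text{clean bridge} & -\frac12 & \frac12 & -10\\
\text{clean triangle} & 0 & 1 & 3\\
\text{bridge with its head in } T & \frac12 & \frac12 & 13\\
\text{triangle with a head in } T & 1 & 1 & 26\\
\text{triangle of type (iii) with its head outside } T & 0 & 0 & 0
\end{array}$$
Let $A_1$ and $A_2$ be the sums of $a_1$ and of $a_2$ over all these rings and blocks.

\begin{lemma}\label{lem:two}
In polynomial time one can find connected-$T$-joins $F_1$ and $F_2$ with
$$|F_1|\ \le\ \tfrac32(n-1)-A_1 \qquad\text{and}\qquad |F_2|\ \le\ \tfrac32(n-1)-A_2+\eta .$$
\end{lemma}

\begin{proof}
Give each ring or block with $k$ nodes a budget of $\frac32(k-1)$. Contracting it reduces the number of nodes by $k-1$, so the budgets sum to $\frac32(n-1)$.

Both solutions start in the same way. Delete the heads of the clean blocks from $\Gamma$. In the remaining cactus, let $\bar T$ be the set of nodes that contain an odd number of vertices of $T$. Choose a connected-$\bar T$-join block by block. A head in $T$ lies in only one block and has odd degree there. So we need one edge for a bridge, two edges for a triangle with a head in $T$, and at most three edges for any other triangle. Represent the chosen edges by edges of $G$. Each of these blocks uses at most its budget minus $a_1$, and here $a_1=a_2$. Then add all the paths $P_X$.

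It remains to connect each node $S$ internally and to correct the parities on an even subset of $S$. The set $S$ was built by contracting rings, whose lengths satisfy $\sum(\ell-1)=|S|-1$.

For $F_1$, process these rings in reverse order. Apply Lemma~\ref{lem:ring} to the current ring and those of its nodes that contain an odd number of vertices of wrong parity. Add the resulting connected join, represented by edges of $G$. Now every node of the ring contains an even number of vertices of wrong parity, and we continue inside these nodes. Each ring uses at most its budget minus $g$. The path of a clean bridge has $2$ edges, and that of a clean triangle has $3$. This gives the bound on $|F_1|$.

For $F_2$, suppose that $m_S$ of the paths $P_X$ with $X\in\Mscr'$ have their ends in $S$. They form a forest, so at most $|S|-1-m_S$ further edges of $G[S]$ suffice to connect $S$. Then correct the parities by the same reverse induction, this time using the join with at most $\frac\ell2$ edges in each ring. Inside $S$ we have added at most
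$$\sum\bigl(\tfrac32(\ell-1)+\tfrac12\bigr)-m_S$$
edges. Finally, $\sum_S m_S=|\Mscr'|\ge|\Mscr|-\eta$. So at a total extra cost of at most $\eta$ we may deduct one edge for each clean block. This gives the bound on $|F_2|$.
\end{proof}

\subsection{Paying for the marked vertices}

\begin{lemma}\label{lem:pay}
$23A_1+3A_2\ \ge\ |Z|-31\eta$.
\end{lemma}

\begin{proof}
We pay the charges of Lemma~\ref{lem:charge} out of the values, and bound the deficit.

A diamond has value $10$. Any other ring with $j$ triangles has value $10+\frac{23}4j$. Each ring first pays for the steps that created its triangles, at most $5$ each. A diamond then has at least $5$ left, and any other ring has at least $10$. By Lemma~\ref{lem:charge}(a), this covers the contraction itself. It remains to treat the blocks of $\Gamma$, according to Lemma~\ref{lem:final}.

{\em The bridge of a fatal fork that directly follows a step under} (R1). Neither of the two rings is a diamond. Together with the bridge they provide at least $10+10-10=10$, which pays for both steps by Lemma~\ref{lem:charge}(b). No ring is used twice in this way, because a fork never directly follows a fatal fork.

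{\em The bridge of any other fatal fork.} If the leftover is in $T$, the bridge has positive value and there is no deficit. Otherwise the ring and the bridge provide at least $0$, and the deficit is at most $7$. In this case $d$ and $y$ are twins by Lemma~\ref{lem:fatal}, and both lie outside $T$ by the choice of the leftover. Different forks of this kind give disjoint pairs of twins. By Lemma~\ref{lem:twins}, their total deficit is at most $7\eta$.

{\em The triangle of a pair placed by} (R7). Its value is at least $3$, which pays for the step.

{\em The block of a single placed by} (R7) {\em or} (R4). If the single is in $T$, the value is at least $13$ and the charge is at most $5$. Otherwise the deficit is at most $10+2=12$ for a bridge, and at most $5$ for a triangle. There are at most $2\eta$ singles outside $T$, so their total deficit is at most $24\eta$.

All charges are now accounted for, with total deficit at most $31\eta$.
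\end{proof}

\subsection{81/55-approximation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat each block of the input graph separately, so we may keep the assumptions made in the Preliminaries. The procedure of Section~\ref{sec:rings} has at most $n$ steps, and each takes polynomial time.

By Lemma~\ref{lem:frame} and Theorem~\ref{thm:additive} we obtain a connected-$T$-join $F_0$ satisfying \eqref{eq:A}. Lemmas~\ref{lem:two} and~\ref{lem:pay} give $F_1$ and $F_2$ with
$$23|F_1|+3|F_2|\ \le\ 39(n-1)+3\eta-(23A_1+3A_2)\ \le\ 39(n-1)+34\eta-|Z|,$$
which is \eqref{eq:B}. Output the smallest of the three solutions, $F$. Adding three times \eqref{eq:A} and twice \eqref{eq:B}, and using $\opt=n-1+\eta$, we get
$$55|F|\ \le\ 3|F_0|+46|F_1|+6|F_2|\ \le\ 81(n-1)+71\eta\ \le\ 81\,\opt .\qedhere$$
\end{proof}

\section{Remarks on Integrality Ratios and on the Constant}

Theorem~\ref{thm:main} compares the solution with the optimum. It cannot hold with the relaxation of \citet{SV} in place of $\opt$. On an even circuit with $T$ a pair of opposite vertices, that relaxation has value at most $n$, whereas $\opt=\frac32n-2$. On such instances $Z$ has bounded size, and Theorem~\ref{thm:additive} is what takes us below the integrality ratio.

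We do not claim that $\frac{81}{55}$ is tight for our algorithm. For $|T|\le2$, better ratios are given by the work cited in the Introduction. The natural goal is a ratio of $\frac75$ or less for all $T$, and we have not been able to prove this. With Theorem~\ref{thm:additive} as it stands, a saving of $c$ per marked vertex gives the ratio $\frac32-\frac{3c}{6c+4}$. We obtained $c=\frac1{26}$, and the ratio $\frac75$ would require $c=\frac16$.

\end{document}
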